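\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\newcommand{\Lp}{\Lambda^{\mathrm{pr}}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\kl}{\mathrm{kl}}
\newcommand{\wh}{\widehat}

\title{Minimax label complexity of proper and improper\\ agnostic active learning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In agnostic active learning, the learner chooses which labels to request and must come within $\varepsilon$ of the best risk $\nu$ in a class of classifiers. For a class with VC dimension $V$ and star number $s$, the best known bound is $O(V\nu^2/\varepsilon^2)+\widetilde O(\min\{sV,V/\varepsilon\})$ labels, and the learner achieving it is improper. In this paper, we replace $sV$ by $s$, which is optimal up to logarithmic factors. We then show that proper learners cannot achieve either bound. Up to logarithmic factors, their worst-case label complexity is $V\nu^2/\varepsilon^2+\min\{sr,V\}/\varepsilon$, where $r=\nu+\varepsilon$. In terms of $V$ alone, it is $V\log(1/r)/[\varepsilon\log(1+\varepsilon/r^2)]$ up to absolute constants, as soon as $V\gtrsim\log\log(1/\varepsilon)$. The proofs treat the mistakes of a reference classifier as the positive class of a positive-unlabeled learning problem whose propensity is chosen by the learner.
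\end{abstract}

\section{Introduction}

Active learning is a form of binary classification in which covariates are free and each label has a cost. The learner inspects a pool of unlabeled observations and decides sequentially which of them to have labeled. This is the situation in medical imaging or document categorization, where a label requires the time of an expert. The setting is called \emph{agnostic} when nothing is assumed about the label noise: the goal is to compete with the best element of a given class. A learner is \emph{proper} if its output belongs to this class. This matters when the class expresses a constraint on the rules that may be deployed.

Several families of methods address this task. Disagreement-based methods request labels where plausible classifiers differ \citep{BBL06,DHM07}. Importance-weighted methods request each label with a chosen probability and correct the resulting bias \citep{BDL09,HAHLS15}. Their guarantees involve a disagreement coefficient, and for many classes they are no better than passive learning in the worst case.

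On the minimax side, \citet{HY15} showed that the VC dimension $V$ and the star number $s$ govern the label complexity under several noise models. In the agnostic model, their upper and lower bounds were separated by polynomial factors. \citet{Han25} obtained the optimal leading term $V\nu^2/\varepsilon^2$ with an improper learner called AVID. That work leaves two questions open. Its second term contains the product $sV$, whereas the lower bounds contain only $s$: can the factor $V$ be removed? And can a proper learner achieve the same bound?

In this work, we answer the first question positively and the second negatively, and we identify the rate for proper learners. Our starting point is the analysis of positive-unlabeled (PU) learning by \citet{CKMP22}. They control the increments of an inverse-propensity-weighted loss through their variance, in which the inverse propensity appears only once, only where two classifiers disagree, and only on positive instances. We apply this observation when the positive instances are the mistakes of a good reference classifier. These are rare, and the propensity is ours to choose.

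Section~\ref{sec:setting} defines the setting and recalls the known bounds. Section~\ref{sec:pu} describes the link with PU learning. Section~\ref{sec:results} states the upper and lower bounds, and Section~\ref{sec:conclusion} lists what remains open. The proofs are in the appendices.

\section{Standard active learning setting}\label{sec:setting}

This section fixes the notation and presents the results to which ours should be compared.

\subsection{General setting}

Let $(X_i,Y_i)_{i\ge1}$ be i.i.d.\ with unknown distribution $\P$ on $\mathcal X\times\{0,1\}$. The risk of a classifier $g:\mathcal X\to\{0,1\}$ is $R(g)=\P(g(X)\ne Y)$. A learner observes the $X_i$, requests labels $Y_i$ one at a time, and returns a classifier $\wh g$. It may be randomized.

Let $\G$ be a class with VC dimension $1\le V<\infty$, satisfying the usual measurability conditions. Its \emph{star number} $s\in[V,\infty]$ is the supremum of the integers $k$ for which there exist $x_1,\dots,x_k\in\mathcal X$ and $g_0,\dots,g_k\in\G$ such that
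\[
g_b(x_a)\ne g_0(x_a)\iff a=b\qquad(1\le a,b\le k).
\]
The \emph{label complexity} $\Lambda(\nu,\varepsilon,\delta)$ is the smallest $T$ for which some learner requesting at most $T$ labels has the following property. For every $\P$ with $\inf_\G R\le\nu$,
\[
R(\wh g)\le\inf_{g\in\G}R(g)+\varepsilon\quad\text{with probability at least }1-\delta .
\]
Requiring $\wh g\in\G$ defines the \emph{proper} label complexity $\Lp\ge\Lambda$. Throughout,
\[
0\le\nu\le\tfrac14,\qquad0<\varepsilon\le\tfrac18,\qquad0<\delta\le\tfrac14,\qquad r=\nu+\varepsilon,\qquad\ell=\log\frac1{\varepsilon\delta}.
\]
The symbols $\lesssim$, $\gtrsim$ and $\asymp$ hide absolute constants only, while $\widetilde O$ also hides logarithmic factors. We write $[n]=\{1,\dots,n\}$ and $a\wedge b=\min\{a,b\}$.

\subsection{Known label complexity bounds}

If $V\ge2$, $2\varepsilon\le\nu$ and $\delta\le1/100$, every class satisfies
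\begin{equation}\label{eq:known-lower}
\Lambda(\nu,\varepsilon,\delta)\gtrsim\frac{V\nu^2}{\varepsilon^2}
\end{equation}
\citep{Kaa06,BDL09,HY15}. Disagreement-based learners, which can be taken proper, use
\begin{equation}\label{eq:known-dis}
\widetilde O\left(\Big(s\wedge\frac1r\Big)\frac{Vr^2}{\varepsilon^2}\right)
\end{equation}
labels \citep{HY15}. When $s\ge1/r$, this is the passive rate $Vr/\varepsilon^2$. For improper learners, \citet{Han25} proved
\begin{equation}\label{eq:known-avid}
\Lambda(\nu,\varepsilon,\delta)=O\left(\frac{\nu^2}{\varepsilon^2}\Big(V+\log\frac1\delta\Big)\right)+\widetilde O\left(sV\wedge\frac V\varepsilon\right).
\end{equation}

\section{Active learning as a PU problem}\label{sec:pu}

We now rewrite differences of risks in PU form and introduce the estimator behind both upper bounds.

\subsection{Mistakes as positive instances}

Fix a pool of $n$ observations. We identify a region of $\mathcal X$ with the set of indices $i\in[n]$ such that $X_i$ lies in it. Let $L(g;B)$ be the number of $i\in B$ with $g(X_i)\ne Y_i$, and let $L(g)=L(g;[n])$. Given a reference classifier $f$, put
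\[
Z_i=\ind{f(X_i)\ne Y_i},\qquad Z(A)=\sum_{i\in A}Z_i .
\]
Then, for every classifier $g$,
\begin{equation}\label{eq:pu}
L(g)-L(f)=F(\{g\ne f\}),\qquad\text{where }F(A)=|A|-2Z(A).
\end{equation}
This is the PU decomposition of \citet{PNS14}, with positive class $\{Z=1\}$. The term $|A|$ costs no label.

\subsection{Unbiased estimation with a chosen propensity}

Draw an index $I$ from a distribution $q$ on $[n]$, which plays the role of the propensity, and request $Y_I$. As in \citet{BRD19}, define
\begin{equation}\label{eq:ipw}
\wh Z(A)=\frac{Z_I\,\ind{I\in A}}{q(I)} .
\end{equation}
For sets $A,A'$ in the support of $q$,
\begin{equation}\label{eq:var}
\E\,\wh Z(A)=Z(A),\qquad\E\big(\wh Z(A)-\wh Z(A')\big)^2=\sum_{i\in A\triangle A'}\frac{Z_i}{q(i)} .
\end{equation}
The second identity is the finite-pool counterpart of the variance computation of \citet{CKMP22}. We use it in two ways.

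First, the right-hand side is small when $A\triangle A'$ is small. It then pays to use a high propensity only on the parts of the pool where the class is rich, and the star number limits the size of these parts.

Second, suppose that $A$ is a random set with $|A|\le K$ and that $Z([n])\le K$. Taking $q(i)$ proportional to $\P(i\in A)$ gives $\E\sum_{i\in A}Z_i/q(i)\le K^2$, wherever the positive instances lie. With $K$ of order $rn$, this produces the factor $r^2/\varepsilon^2$ without any disagreement coefficient.

\section{Main results}\label{sec:results}

We give an upper bound for unrestricted learners, then one for proper learners, and finally the lower bounds that match them.

\subsection{An upper bound for unrestricted learners}

\begin{theorem}[Upper bound on the label complexity]\label{th:improper}
For every class $\G$,
\[
\Lambda(\nu,\varepsilon,\delta)\lesssim\frac{\nu^2}{\varepsilon^2}\Big(V+\log\frac1\delta\Big)+\Big(s\,\ell^5\wedge\frac{V\ell}{\varepsilon}\Big).
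\]
\end{theorem}

\paragraph{Remarks.}
The leading term is that of \eqref{eq:known-avid}, with no additional logarithm, and $sV$ has become $s$. When $\nu\asymp\varepsilon$ and $s\le1/\varepsilon$, this saves a factor $V$, up to logarithms. The learner uses $\nu$ only to stop if it exceeds its budget. Without knowing $\nu$, it obeys the same bound with probability $1-\delta$.

The proof is in Appendix~\ref{app:improper}. The scheme that isolates a noisy region is a finite-pool version of AVID and is due to \citet{Han25}. What changes is the estimation outside that region, where we use \eqref{eq:ipw} with a layered propensity. The layers come from the entropy method of \citet{BG25}.

\subsection{An upper bound for proper learners}

Define
\[
\Gamma(\nu,\varepsilon)=\frac{\log(1/r)}{\varepsilon\,\log(1+\varepsilon/r^2)} .
\]

\begin{theorem}[Upper bound on the proper label complexity]\label{th:proper}
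For every class $\G$ and $\delta=1/100$,
\[
\Lp(\nu,\varepsilon,\delta)\lesssim V\,\Gamma(\nu,\varepsilon)\ \wedge\ \left(\frac{V\nu^2}{\varepsilon^2}\,\ell+\frac{s\,r}{\varepsilon}\,\ell^5\right).
\]
\end{theorem}

\paragraph{Remarks.}
The first bound is of order $V\nu^2\log(1/\nu)/\varepsilon^2$ when $\varepsilon\le\nu^2$, and of order $V/\varepsilon$ when $\varepsilon\ge\nu^{3/2}$. Since $1/\log(1+x)\le1+1/x$, we always have
\begin{equation}\label{eq:gamma}
\Gamma(\nu,\varepsilon)\le\Big(\frac{r^2}{\varepsilon^2}+\frac1\varepsilon\Big)\log\frac1r .
\end{equation}
Hence proper active learning improves on the passive rate for every class when $\varepsilon\ll\nu\ll1$. This does not follow from \eqref{eq:known-dis}.

The proof is in Appendix~\ref{app:proper}. It adapts the propensity after each label through an exponential-weights procedure in the style of \citet{ACFS02}. Sparse rewards have been exploited in bandit problems \citep{BCL18,Erez26}, and so has chaining \citep{CGGG17}. Here, sparsity comes from \eqref{eq:pu}.

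\subsection{Lower bounds on the minimax label complexity}

The bounds of Theorem~\ref{th:proper} exceed that of Theorem~\ref{th:improper} in two places: $s$ is multiplied by $r/\varepsilon$, and the leading term gains a logarithm. Both losses are necessary.

\begin{theorem}[Lower bound in terms of the star number]\label{th:star}
For all integers $V\ge1$ and $k\ge2$, there is a class with VC dimension $V$ and star number $s=V(k-1)$ such that:
\begin{enumerate}
\item[$(C_1)$] if $\varepsilon\le\nu/2$ and $k\le1/\nu$, then $\Lp(\nu,\varepsilon,\delta)\gtrsim s\nu/\varepsilon$;
\item[$(C_2)$] if $k\le1/(4\varepsilon)$, then $\Lambda(\nu,\varepsilon,\delta)\gtrsim s$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Lower bound in terms of the VC dimension]\label{th:vc}
There is an absolute constant $V_0$ with the following property. If $V\ge V_0$, $\log(1/\varepsilon)\le2^{V/16}$ and $\delta\le1/100$, then for every $\nu$ some finite class with VC dimension at most $V$ satisfies
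\[
\Lp(\nu,\varepsilon,\delta)\gtrsim V\,\Gamma(\nu,\varepsilon).
\]
\end{theorem}

\paragraph{Remarks.}
Take $V=1$, $\nu=1/k\le1/4$ and $\varepsilon=\nu^{3/2}$ in $(C_1)$. An improper learner needs $\widetilde O(1/\nu)$ labels, while a proper learner needs $\Omega(\nu^{-3/2})$. So proper learners miss \eqref{eq:known-avid} by a polynomial factor.

Next take $\varepsilon=\nu^3$ in Theorem~\ref{th:vc}. The second term of Theorem~\ref{th:improper} is then negligible, and $\Lp/\Lambda\gtrsim\log(1/\nu)$. So the leading terms differ too. \citet{HLZ24} found a similar logarithmic cost of properness in passive learning.

Bounds of type $(C_2)$ are known from the realizable case \citep{HY15}; we include one because it follows from the same computation as $(C_1)$. The four theorems combine as follows.

\begin{corollary}[Minimax rates]\label{cor}
Let $\delta=1/100$ and $2\le V\le s\le\infty$. Take suprema over classes with VC dimension at most $V$ and star number at most $s$. Up to a factor $O(\log^5(1/\varepsilon))$,
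\[
\sup_\G\Lambda\ \text{ equals }\ \frac{V\nu^2}{\varepsilon^2}+\frac{s\varepsilon\wedge V}{\varepsilon},
\qquad
\sup_\G\Lp\ \text{ equals }\ \frac{V\nu^2}{\varepsilon^2}+\frac{s(\nu+\varepsilon)\wedge V}{\varepsilon}.
\]
If $s=\infty$ and $V$ satisfies the conditions of Theorem~\ref{th:vc}, then $\sup_\G\Lp\asymp V\,\Gamma(\nu,\varepsilon)$.
\end{corollary}

The lower bounds and the corollary are proved in Appendix~\ref{app:lower}.

\section{Conclusion}\label{sec:conclusion}

We determined the worst-case label complexity of agnostic active learning in terms of the VC dimension and the star number, up to logarithmic factors, for both proper and improper learners. The two rates can differ polynomially. For proper learners, we also obtained the rate in terms of the VC dimension up to constants.

Several refinements remain. The exponent of $\ell$ is probably not optimal. Theorem~\ref{th:proper} is proved at a fixed confidence level, and Theorem~\ref{th:vc} does not cover $V\ll\log\log(1/\varepsilon)$. Our lower bounds concern the hardest class with given parameters, so a particular class may be easier. Finally, the procedures are not computationally efficient.

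\appendix

\section{Proof of Theorem~\ref{th:improper}}\label{app:improper}

We first reduce the problem to a finite pool. We then describe the procedure and analyze it assuming accurate estimates. Finally, we build these estimates and count the labels. The classical facts (F1)--(F5) are stated in Appendix~\ref{app:facts}.

\subsection{Reduction to a finite pool}\label{app:pool}

Let $n=\lceil C_0(V+\log(1/\delta))/\varepsilon^4\rceil$, where $C_0$ is a large absolute constant. Since $\log(ex)\le4x^{1/4}$ for $x\ge1$,
\begin{equation}\label{eq:n}
\log\frac{en}V\lesssim\ell,\qquad V\log\frac{en}V\le4C_0^{-3/4}\varepsilon^3n\le\frac{\varepsilon n}2 .
\end{equation}
For $f,g,h\in\G$ and a region $\Delta$, let $[f,g,h]_\Delta$ be the classifier equal to $f$ on $\Delta$ and to the majority vote of $f,g,h$ elsewhere. Let $\G^+\supset\G$ consist of these classifiers, where $\Delta$ is a union of at most $2/\varepsilon$ regions $\{f'\ne g'\}$ with $f',g'\in\G$.

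By (F1), $\G^+$ induces at most $(en/V)^{5V/\varepsilon}$ labelings of any $n$ points. By \eqref{eq:n} and (F2), the event
\[
\Omega=\Big\{\sup_{g\in\G^+}|L(g)/n-R(g)|\le\varepsilon/4\Big\}
\]
has probability at least $1-\delta/4$. Keep one element of $\G$ for each labeling of the pool, and let $g^*$ minimize $L$ among them. On $\Omega$, we have $L(g^*)\le rn$, and any $\wh g\in\G^+$ satisfying
\begin{equation}\label{eq:goal}
L(\wh g)\le L(g^*)+\varepsilon n/2
\end{equation}
has excess risk at most $\varepsilon$. From now on, we condition on the pool and its hidden labels.

The star number enters only through the next proposition, proved in Appendix~\ref{app:layers}. The \emph{traces} of a family $\A$ on a set $U$ are the sets $A\cap U$, $A\in\A$.

\begin{proposition}[Layers]\label{prop:layers}
Suppose $s<\infty$. Let $f\in\G$, $\Delta\subset[n]$ and $\tau\ge\varepsilon n/2$. Let $\A$ be a family of sets of the form $\{g\ne f\}\setminus\Delta$, $g\in\G$, each of size at most $\tau$. The union of $\A$ can be partitioned into nonempty sets $U_1,\dots,U_J$ such that $\A$ has at most $e^{D_j}$ traces on $U_j$, where
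\[
J\lesssim\ell,\qquad\sum_jD_j\lesssim V\ell,\qquad|U_j|\,(D_j+\ell)\lesssim s\,\ell^2\,\tau\quad\text{for all }j .
\]
\end{proposition}

The partition depends only on $\A$, so finding it requires no new label.

\subsection{The procedure}

Let $\gamma=1/96$ and $\tau_m=(3/4)^{m-1}n$. Let $M\lesssim\ell$ be the first index with $\tau_M\le\varepsilon n$; then $\tau_M>3\varepsilon n/4$. Initially, $\C$ contains all the representatives and $\Delta=\emptyset$. Round $m$, with $\tau=\tau_m$, has four steps.
\begin{enumerate}
\item Build estimates $\wh L$ such that, with high probability,
\begin{equation}\label{eq:acc}
|\wh L(u)-L(u)|\le\gamma\tau\qquad\text{for all }u=[f,g,h]_\Delta,\quad f,g,h\in\C .
\end{equation}
They need only be known up to a common additive constant. Let $\wh f$ minimize $\wh L$ over $\C$.
\item If $m=M$, return $\wh f$. Otherwise, if some $u$ as in \eqref{eq:acc} has $\wh L(u)\le\wh L(\wh f)-2\gamma\tau$, return $u$.
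\item Replace $\C$ by $\{g\in\C:\wh L(g)\le\wh L(\wh f)+2\gamma\tau\}$.
\item While there are $f,g\in\C$ with $|\{f\ne g\}\setminus\Delta|>3\tau/4$, add the region $\{f\ne g\}$ to $\Delta$.
\end{enumerate}
At the start of round $m$, any two elements of $\C$ disagree on at most $\tau_m$ indices outside $\Delta$. Each addition in Step 4 brings more than $3\varepsilon n/4$ new indices. Hence there are at most $2/\varepsilon$ additions in total, and the output belongs to $\G^+$.

\begin{lemma}\label{lem:avid}
As long as \eqref{eq:acc} has held in every round, $g^*\in\C$ and $|\Delta|\le4L(g^*;\Delta)$, and any returned classifier satisfies \eqref{eq:goal}.
\end{lemma}

\begin{proof}
We argue by induction on the rounds. We have $\wh L(g^*)\le L(\wh f)+\gamma\tau\le\wh L(\wh f)+2\gamma\tau$, so $g^*$ survives Step 3. If $\wh f$ is returned, then $L(\wh f)\le L(g^*)+2\gamma\tau_M$. If $u$ is returned, then $L(u)\le\wh L(\wh f)-\gamma\tau\le\wh L(g^*)-\gamma\tau\le L(g^*)$.

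Now consider a pair $f,g$ used in Step 4. Let $\Delta_0$ be the value of $\Delta$ at the start of the round and let $B=\{f\ne g\}\setminus\Delta_0$, so that $|B|\le\tau$. The classifier $u=[f,g,g^*]_{\Delta_0}$ equals $g^*$ on $B$ and $f$ elsewhere. Since Step 2 returned nothing and $f$ survived Step 3, $\wh L(f)-\wh L(u)\le4\gamma\tau$. Therefore
\[
L(f;B)-L(g^*;B)=L(f)-L(u)\le6\gamma\tau=\tau/16 .
\]
The same holds with $g$ in place of $f$. As $L(f;B)+L(g;B)=|B|$, we get $L(g^*;B)\ge|B|/2-\tau/16$.

Let $B'\subset B$ be the set of indices that this addition brings to $\Delta$. Then $|B'|>3\tau/4$ and $|B\setminus B'|\le\tau/4$, so
\[
L(g^*;B')\ge L(g^*;B)-|B\setminus B'|\ge\frac{|B'|}2-\frac\tau8-\frac\tau{16}\ge\frac{|B'|}4 .
\]
The successive sets $B'$ partition $\Delta$, which proves the bound on $|\Delta|$.
\end{proof}

\subsection{Construction of the estimates}

Fix a round and a reference classifier $f_0\in\C$. Define $Z$ and $F$ with respect to $f_0$, and put $A_g=\{g\ne f_0\}\setminus\Delta$. For $u=[f,g,h]_\Delta$, the decomposition \eqref{eq:pu} applied outside $\Delta$ gives
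\[
L(u)=L(f_0;[n]\setminus\Delta)+L(f;\Delta)+F(A_u).
\]
The first term does not depend on $u$. We estimate each of the other two within $\gamma\tau/2$, using fresh random draws.

\paragraph{(i) Inside $\Delta$.}
If $\Delta\ne\emptyset$, we sample it uniformly. By (F3), a number of draws
\begin{equation}\label{eq:cost-in}
\lesssim1+(|\Delta|/\tau)^2\big(V+\log(1/\delta)+M-m\big)
\end{equation}
gives the required accuracy for all $f$, except with probability $\delta\,2^{m-M-3}$.

\paragraph{(ii) Outside $\Delta$.}
We use one of two designs for the family $\{A_g:g\in\C\}$. The \emph{layered} design is given by Proposition~\ref{prop:layers}. The \emph{flat} design has $J=1$, $U_1=[n]$ and $D_1=V\log(en/V)$. If all the $A_g$ are empty, there is nothing to estimate.

The set $A_u$ consists of the indices lying in at least two of $A_f,A_g,A_h$. Hence $|A_u|\le2\tau$, and the sets $A_u$ have at most $e^{3D_j}$ traces on $U_j$. Let
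\[
x_j=3D_j+\log(8MJ/\delta)\lesssim D_j+\ell,\qquad a=c\tau/J,\qquad T_j=\lceil|U_j|\,x_j/a\rceil,
\]
where $c$ is a small absolute constant. Estimate $Z(A_u\cap U_j)$ by the average of $T_j$ independent copies of \eqref{eq:ipw}, with $q$ uniform on $U_j$. Each copy lies in $[0,|U_j|]$ and, by \eqref{eq:var}, has variance at most $|U_j|\,|A_u\cap U_j|$. By Bernstein's inequality, the error is at most $\sqrt{2a|A_u\cap U_j|}+a$, except with probability $2e^{-x_j}$.

Take a union bound over layers and traces, and apply the Cauchy--Schwarz inequality. Except with probability $\delta/(4M)$, every $Z(A_u)$ is estimated within
\[
\sqrt{4aJ\tau}+Ja=(2\sqrt c+c)\,\tau\le\gamma\tau/4 .
\]
This gives every $F(A_u)$ within $\gamma\tau/2$. The number of labels is
\begin{equation}\label{eq:cost-out}
\sum_jT_j\lesssim J+\frac J\tau\sum_j|U_j|(D_j+\ell)\lesssim
\begin{cases}s\,\ell^4&\text{(layered design)},\\ V\ell\,n/\tau&\text{(flat design)}.\end{cases}
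\end{equation}

\subsection{Upper bound on the number of labels}

With probability at least $1-3\delta/4$, the event $\Omega$ occurs and \eqref{eq:acc} holds in every round. By Lemma~\ref{lem:avid}, the output then has excess risk at most $\varepsilon$, and $|\Delta|\le4rn$ throughout. Since $\tau_m=(4/3)^{M-m}\tau_M$, the costs \eqref{eq:cost-in} sum to
\[
O\Big(\ell+\frac{r^2}{\varepsilon^2}\big(V+\log(1/\delta)\big)\Big).
\]
With the better of the two designs, the costs \eqref{eq:cost-out} sum to $O(s\ell^5\wedge V\ell/\varepsilon)$. Finally, $r^2\le2\nu^2+2\varepsilon^2$ and $V+\ell\lesssim s\ell^5\wedge V\ell/\varepsilon$. Stopping the learner if it exceeds the resulting budget proves the theorem.\qed

\section{Proof of Theorem~\ref{th:proper}}\label{app:proper}

We state a general bound for minimizing the PU criterion $F$ with an adaptive propensity. We then localize the class and verify the assumptions of this bound in two ways.

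\subsection{A general bound for the PU criterion}

\begin{proposition}\label{prop:general}
Let $\A$ be a nonempty family of subsets of $[n]$. Suppose we are given functions $\varphi_j^A:[n]\to\{-1,0,1\}$, for $A\in\A$ and $j$ in a finite set, numbers $\lambda_j,\theta,B>0$ and a distribution $\pi$ on $[n]$, such that:
\begin{enumerate}
\item[$(B_1)$] $\ind A=\sum_j\varphi_j^A$, and $A\mapsto\varphi_j^A$ takes at most $e^{D_j}$ values;
\item[$(B_2)$] $\lambda_j\le\theta\,\pi(i)$ whenever $\varphi_j^A(i)\ne0$ for some $A$;
\item[$(B_3)$] $\sum_j\lambda_j\sum_i|\varphi_j^A(i)|\le B$ for all $A$.
\end{enumerate}
For every $T\ge1$, there is a procedure that reads at most $T$ coordinates of $Z\in\{0,1\}^n$ and returns $\wh A\in\A$ with
\begin{equation}\label{eq:general}
\E F(\wh A)-\min_\A F\le\frac2T\sum_j\frac{D_j}{\lambda_j}+2e^{2\theta}B\,Z([n]) .
\end{equation}
\end{proposition}

\begin{proof}
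For a distribution $\mu$ on $\A$, let $\mu[\cdot]$ denote expectation over $A\sim\mu$, and let $\mu^j$ be the law of $\varphi_j^A$. Write $\Ent$ for Shannon entropy and put
\[
\Psi(\mu)=\sum_j\frac{\Ent(\mu^j)}{\lambda_j}\in\Big[0,\sum_j\frac{D_j}{\lambda_j}\Big],\qquad\sigma(A)=\frac{|A|}2 .
\]

\textbf{(i) The procedure.} At time $t$, let $\mu_t$ maximize the continuous concave function
\[
\Theta_t(\mu)=\Psi(\mu)+\sum_{t'<t}\mu[\wh Z_{t'}]-t\,\mu[\sigma].
\]
Let $w_t(i)=\sum_j\lambda_j\,\mu_t[\,|\varphi_j^A(i)|\,]$. By $(B_3)$, $\sum_iw_t(i)\le B$, so there is a distribution $q_t$ with
\[
q_t(i)\ge\frac{\pi(i)}2+\frac{w_t(i)}{2B}\qquad\text{for all }i.
\]
Draw $I_t\sim q_t$ and define $\wh Z_t$ by \eqref{eq:ipw}. By $(B_1)$ and $(B_2)$, $q_t$ is positive on every $A\in\A$, so $\wh Z_t$ is unbiased given the past. At the end, draw $\wh A$ from $T^{-1}\sum_{t\le T}\mu_t$.

\textbf{(ii) One step.} Each $\mu_t^j$ gives positive mass to every value of $\varphi_j^A$. Otherwise, mixing $\mu_t$ with the uniform distribution with a small weight $\eta$ would increase $\Ent(\mu^j)$ by an amount of order $\eta\log(1/\eta)$, while by concavity the other terms would lose only $O(\eta)$. Thus $\Theta_t$ is differentiable at $\mu_t$. The Bregman divergence of $-\Ent$ is $\KL$, so first-order optimality gives, for all $\mu$,
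\[
\Theta_t(\mu)\le\Theta_t(\mu_t)-\sum_j\KL(\mu^j\,\|\,\mu_t^j)/\lambda_j .
\]
Write $\wh Z_t(A)=\sum_jy_j$, where $y_j=Z_{I_t}\varphi_j^A(I_t)/q_t(I_t)$ depends on $A$ only through $\varphi_j^A$. By $(B_2)$, $|\lambda_jy_j|\le2\theta$. The Gibbs variational formula and the inequality $e^x\le1+x+x^2e^{|x|}/2$ give
\[
\mu[y_j]-\frac{\KL(\mu^j\,\|\,\mu_t^j)}{\lambda_j}\le\frac1{\lambda_j}\log\mu_t[e^{\lambda_jy_j}]\le\mu_t[y_j]+\frac{e^{2\theta}}2\lambda_j\,\mu_t[y_j^2].
\]
Summing over $j$, we obtain for all $\mu$
\begin{equation}\label{eq:step}
\Theta_t(\mu)+\mu[\wh Z_t]\le\Theta_t(\mu_t)+\mu_t[\wh Z_t]+S_t,\qquad S_t=\frac{e^{2\theta}}2\,\frac{Z_{I_t}w_t(I_t)}{q_t(I_t)^2}.
\end{equation}
Given the past, $S_t$ has mean $\frac12e^{2\theta}\sum_{i:q_t(i)>0}Z_iw_t(i)/q_t(i)\le e^{2\theta}B\,Z([n])$.

\textbf{(iii) Summation.} We have $\Theta_1(\mu_1)\le\max\Psi-\mu_1[\sigma]$. Taking $\mu=\mu_{t+1}$ in \eqref{eq:step} gives
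\[
\Theta_{t+1}(\mu_{t+1})\le\Theta_t(\mu_t)+\mu_t[\wh Z_t]+S_t-\mu_{t+1}[\sigma].
\]
At time $T$, apply \eqref{eq:step} to the point mass at a minimizer $A^*$ of $F$. Together, these inequalities yield
\[
\sum_{t=1}^T(\wh Z_t-\sigma)(A^*)\le\max\Psi+\sum_{t=1}^T\big(\mu_t[\wh Z_t-\sigma]+S_t\big).
\]
Take expectations, use $Z(A)-\sigma(A)=-F(A)/2$, and multiply by $2/T$.
\end{proof}

\subsection{Localization}

Using observations disjoint from the pool, we first obtain a classifier $u$ such that $R(u)\le3r$ with probability at least $0.999$. For the first bound of the theorem we use (F5), at a cost of $O(V/r)$ labels. For the second we use Theorem~\ref{th:improper}, at a cost of $O(V\nu^2/\varepsilon^2+s\ell^5)$ labels.

Take the pool of Appendix~\ref{app:pool} with $\delta=1/100$. Let $f\in\G$ be closest to $u$ on the pool, and define $Z$ and $F$ with respect to $f$. Let $K=10rn$, and let $\A_0$ be the family of the sets $\{g\ne f\}$, $g\in\G$, of size at most $K$.

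By Hoeffding's inequality, with probability at least $1-1/200$, the event $\Omega$ occurs and $L(u)\le4rn$. In that case $g^*$, and hence $f$, differs from $u$ on at most $5rn$ indices. It follows that $Z([n])=L(f)\le K$ and $\{g^*\ne f\}\in\A_0$.

We will apply Proposition~\ref{prop:general} to an $(\varepsilon n/4)$-net $\A\subset\A_0$ for the distance $|A\triangle A'|$, and make each term on the right of \eqref{eq:general} at most $\varepsilon n/1600$. By Markov's inequality, $F(\wh A)\le\min_\A F+\varepsilon n/4$ except with probability $1/200$. Since $|F(A)-F(A')|\le|A\triangle A'|$, the element of $\G$ corresponding to $\wh A$ then satisfies \eqref{eq:goal}. It remains to find how large $T$ must be. Below, $c$ is a small absolute constant.

\subsection{First case: chaining}

Let $r_j=r^{2^j}$ for $j\ge0$, and let $J\ge1$ be the first index with $r_J\le\varepsilon/4$. Then
\begin{equation}\label{eq:J}
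2^J\le2\log(4/\varepsilon)/\log(1/r).
\end{equation}
By (F4), $\A_0$ contains an $r_jn$-net $\mathcal N_j$ with $D_j:=\log|\mathcal N_j|\lesssim2^jV\log(1/r)$. Take $\A=\mathcal N_J$. For $A\in\A$, let $A_J=A$ and let $A_{j-1}$ be the element of $\mathcal N_{j-1}$ closest to $A_j$, with a fixed rule for ties. Put
\[
\varphi_0^A=\ind{A_0},\qquad\varphi_j^A=\ind{A_j}-\ind{A_{j-1}}\quad(1\le j\le J).
\]
Since $A_j$ determines $\varphi_j^A$, condition $(B_1)$ holds. Let $\pi$ be uniform and
\[
x=\varepsilon/r^2,\qquad a=c\log(1+x),\qquad\lambda_j=4^ja/n,\qquad\theta=4^Ja .
\]
Condition $(B_2)$ is clear. As $r\le3/8$, condition $(B_3)$ holds with
\[
B=a\Big(10r+\sum_{j\ge1}4^jr_{j-1}\Big)\lesssim ar .
\]

We now bound $\theta$. If $\varepsilon\ge r^3$, then \eqref{eq:J} gives $2^J\le9$. If $\varepsilon<r^3$, then $a\le cx\le c\,\varepsilon^{1/3}$ and $4^J\lesssim\log^2(1/\varepsilon)$, so $\theta\lesssim c$. In both cases, $\theta\le\frac13(1+\log(1+x))$ for small $c$. Using $\log(1+x)\le3((1+x)^{1/3}-1)$, we get
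\[
a\,e^{2\theta}\le2c\,(1+x)^{2/3}\log(1+x)\le6cx .
\]
The second term of \eqref{eq:general} is therefore $O(cxr^2n)=O(c\,\varepsilon n)$, which is small enough for small $c$. Moreover, $\sum_jD_j/\lambda_j\lesssim nV\log(1/r)/a$. So the first term is small enough for some $T\lesssim V\,\Gamma(\nu,\varepsilon)$.

Finally, $\varepsilon\log(1+\varepsilon/r^2)\le r\log(1+1/r)\lesssim r\log(1/r)$. Hence the $O(V/r)$ labels spent on $u$ are also $O(V\,\Gamma(\nu,\varepsilon))$.

\subsection{Second case: layers}

Take $\A=\A_0$; if $\A_0=\{\emptyset\}$, simply return $f$. Apply Proposition~\ref{prop:layers} with $\tau=K$ and $\Delta=\emptyset$, and put
\[
\varphi_j^A=\ind{A\cap U_j},\qquad\pi(i)=\frac1{J|U_j|}\ \ (i\in U_j),\qquad\lambda_j=\frac{c\,\varepsilon}{r^2n}\wedge\frac1{J|U_j|}.
\]
Conditions $(B_1)$--$(B_3)$ hold with $\theta=1$ and $B=c\,\varepsilon K/(r^2n)$. The second term of \eqref{eq:general} is at most $200e^2c\,\varepsilon n$. Once $c$ is fixed,
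\[
\sum_j\frac{D_j}{\lambda_j}\le\frac{r^2n}{c\,\varepsilon}\sum_jD_j+J\sum_j|U_j|D_j\lesssim\frac{V\ell\,r^2n}\varepsilon+s\,\ell^4\,rn .
\]
So some $T\lesssim V\ell\,r^2/\varepsilon^2+s\ell^4r/\varepsilon$ suffices. Adding the labels spent on $u$, and using $r^2\le2\nu^2+2\varepsilon^2$ and $V\le s$, gives the second bound.\qed

\section{Proof of minimax lower bounds}\label{app:lower}

\subsection{Proof of Theorem~\ref{th:star}}

We (i) define a family of PU distributions with constant propensity, (ii) bound the number of labels needed to locate their positive points, and (iii) choose the parameters.

\paragraph{(i)}
Let $\mathcal X=([V]\times[k])\cup\{o\}$, and call $\{v\}\times[k]$ the $v$th block. For $b\in[k]^V$, let $g_b$ be the indicator of $\{(v,b_v):v\in[V]\}$. These classifiers form the class.

A set with one point per block is shattered, and two points of one block are not, so the VC dimension is $V$. The $V(k-1)$ block points where a given $g_b$ vanishes satisfy the definition of the star number. No such set contains $o$ or a whole block, because two classifiers that differ in a block differ at two of its points. Thus $s=V(k-1)$.

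Fix $0<w\le1/k$ and $0<p\le1$. Give mass $w/V$ to each block point and the remaining mass to $o$. Under $\P_b$, let $Y=g_b(X)\,\xi$, where $\xi$ is an independent Bernoulli$(p)$ variable. If $d(b,b')$ is the fraction of coordinates where $b$ and $b'$ differ, then
\begin{equation}\label{eq:block}
R(g_{b'})=w(1-p)+2pw\,d(b,b').
\end{equation}

\paragraph{(ii)}
Let $b$ be uniform on $[k]^V$, and let $\wh b$ be any estimate using at most $T\le Vk/(4096p)$ labels. Let $N_v$ be the number of requests in block $v$, and let $m=64T/V$. At most $V/64$ blocks have $N_v>m$.

Fix $v$. Consider the run with the same covariates and randomness, but in which all labels in block $v$ are replaced by $0$. This modified run is independent of $b_v$ and of the variables $\xi_i$ attached to block $v$. It therefore guesses $b_v$ with probability $1/k$. Also, the probability that one of its first $\lfloor m\rfloor$ requests in block $v$ has true label $1$ is at most $mp/k\le1/64$. If there is no such request and $N_v\le m$, the two runs coincide. Hence
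\[
\P(\wh b_v=b_v)\le\P(N_v>m)+\frac1k+\frac1{64}.
\]
Averaging over $v$ gives $\E[1-d(b,\wh b)]\le17/32$. By Markov's inequality,
\begin{equation}\label{eq:fail}
\P\big(d(b,\wh b)\le1/4\big)\le17/24<3/4 .
\end{equation}

\paragraph{(iii)}
For $(C_1)$, take $w=\nu$ and $p=2\varepsilon/\nu$. By \eqref{eq:block}, the best risk is at most $\nu$, and a proper output $g_{\wh b}$ with excess risk at most $\varepsilon$ has $d(b,\wh b)\le1/4$. By \eqref{eq:fail}, $\Lp\ge Vk\nu/(8192\,\varepsilon)$.

For $(C_2)$, take $w=4\varepsilon$ and $p=1$, so that the best risk is $0$. Given any output $\wh g$, let $g_{\wh b}$ be closest to $\wh g$ under the marginal distribution, which does not depend on $b$. If $R(\wh g)\le\varepsilon$, then $R(g_{\wh b})\le2\varepsilon$, that is, $d(b,\wh b)\le1/4$. By \eqref{eq:fail}, $\Lambda\ge Vk/4096$.\qed

\subsection{Proof of Theorem~\ref{th:vc}}

We (i) dispose of the easy regimes, (ii) fix the parameters, (iii) draw a random class, and (iv) conclude by a change of measure. Let $\nu_0$ be a small absolute constant.

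\paragraph{(i)}
If $\varepsilon>\nu/2$, then $\varepsilon/r^2\ge1/(3r)$ and $\Gamma\lesssim1/\varepsilon$; use $(C_2)$ with $k=\lfloor1/(4\varepsilon)\rfloor$. Now suppose $\varepsilon\le\nu/2$, so that $r\asymp\nu$. If $\nu>\nu_0$, then $\Gamma\lesssim\nu^2/\varepsilon^2$; use \eqref{eq:known-lower}. If $\varepsilon\ge\nu^{3/2}$, then $\Gamma\lesssim1/\varepsilon$; use $(C_1)$ with $k=\lfloor1/\nu\rfloor$. We may therefore assume that $\nu\le\nu_0$ and $\varepsilon\le\nu^{3/2}$.

\paragraph{(ii)}
Let $\rho=\nu/4$, $p=3\varepsilon/\rho\le12\sqrt\nu$ and $\kappa=\kl(\rho+p\,\|\,\rho)$, where $\kl$ is the Bernoulli divergence. Bounding $\kappa$ by the symmetrized divergence and using $1-\rho-p\ge\rho$,
\begin{equation}\label{eq:kappa}
\kappa\le p\log\Big(1+\frac p\rho\Big)+p\log\Big(1+\frac p{1-\rho-p}\Big)\le2p\log\Big(1+\frac{48\varepsilon}{\nu^2}\Big).
\end{equation}
In particular, $\kappa\le1/100$ for small $\nu_0$. Define
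\[
M=\lfloor\rho^{-V/4}\rfloor,\quad N=\Big\lceil\frac{20\log M}{\varepsilon^2}\Big\rceil,\quad H=\Big\lfloor\frac{\log M}{8\kappa}\Big\rfloor,\quad T=\Big\lfloor\frac H{6\rho}\Big\rfloor,\quad M_0=\Big\lceil\frac{\log(N+1)}\rho\Big\rceil .
\]
We have $\log(N+1)\lesssim\log V+\log(1/\varepsilon)\lesssim2^{V/16}$. Hence, for small $\nu_0$ and large $V_0$,
\[
2\rho^{1/4}\le e^{-1},\qquad\log N\le2^{V-1}-1,\qquad M_0\le\sqrt M,\qquad H\ge8\log M\ge80 .
\]

\paragraph{(iii)}
Draw sets $A_1,\dots,A_M\subset[N]$ by including each point in each set independently with probability $\rho$. Let $g_b=\ind{A_b}$. Next draw $b$ uniformly in $[M]$, and then draw $y\in\{0,1\}^N$ with independent coordinates $y_x\sim\text{Bernoulli}(\rho+p\,g_b(x))$. Let $R_y$ be the risk when $X$ is uniform on $[N]$ and $Y=y_X$. We claim that some choice of the sets has the three following properties.
\begin{enumerate}
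\item[$(P_1)$] No $V$ points are shattered.
\item[$(P_2)$] For every $S\subset[N]$ with $|S|\le T$, fewer than $M_0$ indices $b$ satisfy $|A_b\cap S|\ge H$.
\item[$(P_3)$] With probability at least $9/10$ over $(b,y)$, we have $R_y(g_b)\le\nu$ and $R_y(g_{b'})>R_y(g_b)+\varepsilon$ for all $b'\ne b$.
\end{enumerate}

To shatter $V$ given points, at least $2^{V-1}$ of the sets must each contain at least $V/2$ of these points. A given set does so with probability at most $2^V\rho^{V/2}$. Thus $(P_1)$ fails with probability at most
\[
N^V\big(M\,2^V\rho^{V/2}\big)^{2^{V-1}}\le N^Ve^{-V2^{V-1}}\le e^{-V}.
\]

For $|S|\le T$, the binomial variable $|A_b\cap S|$ has mean at most $H/6$. It is therefore at least $H$ with probability at most $(e/6)^H\le2^{-H}$. Thus $(P_2)$ fails with probability at most
\[
(N+1)^T(M2^{-H})^{M_0}\le e^{HM_0/6}\,e^{-HM_0/2}\le e^{-H/3}.
\]

For $(P_3)$, fix $b$ and regard both the sets and $y$ as random. Each $R_y(g_{b'})$ is then an average of $N$ i.i.d.\ Bernoulli variables. Put $\alpha=\P(y_x=1)=\rho+3\varepsilon$. The mean of $R_y(g_{b'})$ is $\rho+\alpha-2\rho(\rho+p)$ if $b'=b$, and $\rho+\alpha-2\rho\alpha$ otherwise. The first mean is at most $\nu/2+3\varepsilon\le\nu-\varepsilon/2$, and the second exceeds it by $2\rho p(1-\rho)\ge3\varepsilon$. By Hoeffding's inequality, all $M$ risks are within $\varepsilon/2$ of their means, except with probability $2Me^{-N\varepsilon^2/2}\le1/100$. By Markov's inequality, $(P_3)$ fails with probability at most $1/10$.

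The three failure probabilities sum to less than $1$. Fix sets with these properties, and let $\G=\{g_1,\dots,g_M\}$.

\paragraph{(iv)}
Suppose that $\Lp\le T$. Let $\wh b$ be an index of the classifier returned by the corresponding learner, and let $S\subset[N]$ be the set of points whose labels it requests. Let $\Q_b$ be the law of the experiment given $b$. Let $\Q$ be its law when the $y_x$ are i.i.d.\ Bernoulli$(\rho)$ instead. Define
\[
E_b=\{\wh b=b\}\cup\{|S\cap A_b|\ge H\}.
\]
By $(P_3)$, the average of $\Q_b(E_b)$ over $b$ is at least $\frac9{10}\cdot\frac34\ge\frac23$. By $(P_2)$, at most $M_0$ of the events $E_b$ occur simultaneously, so the average of $\Q(E_b)$ is at most $M^{-1/2}$.

For a given $b$, stop the learner as soon as it has seen the labels of $H$ distinct points of $A_b$. The event $E_b$ is determined by the stopped transcript, including the covariates and the learner's randomness. The label of a new point contributes $\kappa$ to the divergence of $\Q_b$ from $\Q$ if the point is in $A_b$, and $0$ otherwise. A repeated point contributes nothing. By the chain rule, the divergence between the laws of the stopped transcript is at most $H\kappa\le\frac18\log M$.

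We have $\kl(x\,\|\,x')\ge x\log(1/x')-\log2$. Data processing and the joint convexity of $\kl$ then give
\[
\tfrac18\log M\ge\tfrac23\log\sqrt M-\log2,
\]
which is false since $\log M\ge10$. Hence $\Lp\ge T+1\ge H/(6\rho)$. By \eqref{eq:kappa},
\[
\Lp\gtrsim\frac{\log M}{\rho\kappa}\gtrsim\frac{V\log(1/\nu)}{\varepsilon\log(1+48\varepsilon/\nu^2)}\gtrsim V\,\Gamma(\nu,\varepsilon).
\]
This completes the proof.\qed

\subsection{Proof of Corollary~\ref{cor}}

The upper bounds follow from Theorems~\ref{th:improper} and~\ref{th:proper} together with \eqref{eq:gamma}.

Applying $(C_2)$ with $k-1=\lfloor s/V\rfloor\wedge(\lfloor1/(4\varepsilon)\rfloor-1)$ gives $\sup\Lambda\gtrsim s\wedge(V/\varepsilon)\ge V$. If $\varepsilon>\nu/2$, both claimed rates are of this order. If $\varepsilon\le\nu/2$, apply \eqref{eq:known-lower} to the same class to get the term $V\nu^2/\varepsilon^2$. Then apply $(C_1)$ with $k-1=\lfloor s/V\rfloor\wedge(\lfloor1/\nu\rfloor-1)$ to get $\sup\Lp\gtrsim(s\nu\wedge V)/\varepsilon$.

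The last assertion follows from Theorems~\ref{th:proper} and~\ref{th:vc}.\qed

\section{Star number, entropy and layers}\label{app:layers}

This appendix proves Proposition~\ref{prop:layers}. The two lemmas below are versions of results of \citet{BG25} and \citet{LMW26}, which build on the entropy method of \citet{Gil22}. We claim no novelty for them. We give proofs because we need logarithms of $n/V$, rather than of $n$ or $s$.

Replacing $s$ by $s\wedge n$, we may assume $V\le s\le n$. By definition of the star number, the family $\A$ of the proposition satisfies:
\begin{enumerate}
\item[$(\star)$] there are no $i_1,\dots,i_{s+1}\in[n]$ and $A_1,\dots,A_{s+1}\in\A$ such that $i_a\in A_b\iff a=b$.
\end{enumerate}
This property is preserved when a fixed set is removed from all members of $\A$. Let $U$ be the union of $\A$. In a minimal subfamily covering $U$, each set has an element that belongs to no other. By $(\star)$, this subfamily has at most $s$ members. Since also $|U|\le n\le2\tau/\varepsilon$,
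\begin{equation}\label{eq:U}
|U|/\tau\le s\wedge(2/\varepsilon).
\end{equation}

\begin{lemma}\label{lem:entropy}
Let $t\ge1$ be an integer and let $A$ be a random member of a family satisfying $(\star)$. If $\P(i\in A)\le1/t$ for all $i$, then
\[
\Ent(A)\le D(t):=\frac{8s}t\log^2\frac{ent}s .
\]
\end{lemma}

\begin{proof}
Let $W$ be the union of $t$ independent copies $A^1,\dots,A^t$ of $A$. If unions of members shattered $s+1$ points, each singleton among these points would be the trace of a single member, contradicting $(\star)$. By (F1), $\Ent(W)\le s\log(en/s)$.

Let $P_i^b=\P(i\in A^b\mid A^b\cap[i-1])$ and $P_i=P_i^1$. Given all the sets $A^b\cap[i-1]$, the event $i\in W$ has probability $Q_i=1-\prod_b(1-P_i^b)$. This is at least the conditional probability that exactly one copy contains $i$, so
\[
Q_i(1-Q_i)\ge\sum_bP_i^b(1-P_i^b)\prod_{b'\ne b}(1-P_i^{b'})^2 .
\]
The copies are independent, and $\E(1-P_i)^2\ge(1-1/t)^2$ by Jensen's inequality. Since $(1-1/t)^{t-1}\ge1/e$, we get $\E[Q_i(1-Q_i)]\ge te^{-2}\,\E[P_i(1-P_i)]$.

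Let $\mathsf h$ be the binary entropy and $m=\sum_i\E[P_i\wedge(1-P_i)]$. We have $\mathsf h(x)\ge2x(1-x)\ge x\wedge(1-x)$. By the chain rule, and because conditioning reduces entropy,
\[
\Ent(W)\ge\sum_i\E\,\mathsf h(Q_i)\ge te^{-2}m .
\]
Thus $m\le8(s/t)\log(en/s)$. Finally, $\mathsf h(x)\le x\log(e/x)\le x\log(1/a)+a$ for all $a>0$. Taking $x=P_i\wedge(1-P_i)$ and $a=s/(nt)\le1$,
\[
\Ent(A)=\sum_i\E\,\mathsf h(P_i)\le m\log\frac{nt}s+\frac st\le D(t).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:puncture}
Under the assumptions of Proposition~\ref{prop:layers}, let $t$ be an integer with $1\le t\le|U|/\tau$. There is a set $I\subset U$ such that
\[
|I|\le4t\tau,\qquad\log\big|\{A\setminus I:A\in\A\}\big|\lesssim s\,\ell^2/t .
\]
\end{lemma}

\begin{proof}
Start with $I=\emptyset$ and $\mathcal B=\A$, and track the potential $\Phi=\sum_{A\in\mathcal B}2^{|A\setminus I|}$. Initially, $\log\Phi\le\tau\log2+V\log(en/V)\le2\tau$, by (F1) and \eqref{eq:n}. While $\mathcal B\ne\emptyset$, let $A$ be a random member of $\mathcal B$ with probabilities $2^{|A\setminus I|}/\Phi$, and make one of two moves.
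\begin{itemize}
\item If some $i\notin I$ has $\P(i\in A)>1/t$, add it to $I$. This multiplies $\Phi$ by at most $1-1/(2t)$.
\item Otherwise, Lemma~\ref{lem:entropy} applies to $A\setminus I$, so some value of $A\setminus I$ has probability at least $e^{-D(t)}$. Remove from $\mathcal B$ all members giving this value. This multiplies $\Phi$ by at most $1-e^{-D(t)}$.
\end{itemize}
We have $\Phi\ge1$ as long as $\mathcal B\ne\emptyset$. So there are at most $4t\tau$ moves of the first kind, and at most $2\tau e^{D(t)}+1\le3\tau e^{D(t)}$ of the second. Members removed together coincide outside the final set $I$. The logarithm in the statement is thus at most $D(t)+\log(3\tau)$.

By \eqref{eq:U}, $t\le2/\varepsilon$. Together with $s\ge V$ and \eqref{eq:n}, this gives $D(t)\lesssim s\ell^2/t$. Since $\tau\le n/t$ and $t\le s$, we also have $\log(3\tau)\le\log(3n/s)+\log(s/t)\lesssim s\ell/t$.
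\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:layers}]
Let $t_j=2^{j-1}\lceil s\ell/V\rceil$ for $j\ge1$, and let $J$ be the first index with $t_J\ge|U|/\tau$. By \eqref{eq:U}, $J\lesssim\ell$. For $j<J$, let $I_j$ be given by Lemma~\ref{lem:puncture} with $t=t_j$, and let $I_J=U$. The sets $U_j=I_j\setminus\bigcup_{j'<j}I_{j'}$ partition $U$, and $|U_j|\le4t_j\tau$.

By (F1), we may take $D_1=V\log(en/V)\lesssim V\ell$. For $j\ge2$, the set $U_j$ is disjoint from $I_{j-1}$, so we may take $D_j\lesssim s\ell^2/t_{j-1}$. As $s\ell/V\le t_1\le2s\ell/V$, we obtain $|U_j|D_j\lesssim s\ell^2\tau$ for every $j$, and $\sum_jD_j\lesssim V\ell$. Finally, $|U_j|\,\ell\le s\ell\tau$ by \eqref{eq:U}. Empty layers are discarded.
\end{proof}

\section{Classical results}\label{app:facts}

\begin{enumerate}
\item[(F1)] (Sauer's lemma.) A family of subsets of $[n]$ with VC dimension at most $k$, $1\le k\le n$, has at most $(en/k)^k$ members \citep[Chapter~13]{DGL96}.
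\item[(F2)] (Vapnik--Chervonenkis inequality.) Suppose a class induces at most $\Pi$ labelings of any $n$ points. Its empirical risks on $n$ i.i.d.\ observations are all within $\eta$ of the true risks, except with probability $8\Pi e^{-n\eta^2/32}$ \citep[Chapter~12]{DGL96}.
\item[(F3)] For a class with VC dimension at most $V$, a sample of size $O(1+(V+\log(1/\delta))/\eta^2)$ estimates all risks within $\eta$, except with probability $\delta$ \citep{Tal94}.
\item[(F4)] For $0<\eta\le1$, a family of subsets of $[n]$ with VC dimension at most $V$ contains an $\eta n$-net of size at most $e(V+1)(2e/\eta)^V$ \citep{Hau95}.
\item[(F5)] For a class with VC dimension $V$ and best risk at most $\nu$, there is a passive learner that, from $m$ labeled observations and with probability at least $1-\delta$, returns a classifier with risk at most
\[
2.1\,\nu+O\left(\sqrt{\frac{\nu\,(V+\log(1/\delta))}m}+\frac{V+\log(1/\delta)}m\right)
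\]
\citep{AHV25}.
\end{enumerate}

\end{document}
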